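\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\F}{\mathscr F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\e}{\mathbf e}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\im}{\operatorname{Im}}

\title{Volumes and holonomy groups of moduli spaces of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghazouani and Pirio proved that a complex hyperbolic moduli space of flat tori with finite linear holonomy completes to a cone-manifold of finite volume. We show that this conclusion holds exactly for the algebraic leaves of Veech's foliation, whether or not the angles are rational, and we give the volume in closed form.

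We then determine all the leaves whose complex hyperbolic holonomy is a lattice. In dimension at least two, the holonomy is discrete for exactly seventeen leaves, and is then arithmetic. In dimension one, it is a lattice only if the completion is an orbifold, with a single exception.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

Let $\mathscr M_{g,n}$ be the moduli orbifold of genus $g$ curves with $n$ marked points. Deligne and Mostow \cite{DM} and Thurston \cite{Th} constructed complex hyperbolic structures on $\mathscr M_{0,n}$, which Thurston views as a space of flat spheres with given cone angles. Their completions are cone-manifolds \cite{Th}, their volumes are known \cite{McM}, and so are the cases where the holonomy is discrete \cite{Mo}. Some of the resulting lattices are non-arithmetic.

Veech \cite{Ve} found one more family of such structures, in genus one. Fix $d\ge1$ and real numbers $\mu_1,\dots,\mu_d>0$ with
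\[
\alpha=\mu_1+\dots+\mu_d<1 .
\]
A point of $\mathscr M_{1,d+1}$ determines a flat torus of area one, with angle $2\pi(1+\alpha)$ at $p_0$ and $2\pi(1-\mu_i)$ at $p_i$. By a \textbf{leaf} we mean a \emph{connected} component $\F$ of a level set of the linear holonomy $\rho$. It is modelled on $\CH^d$, and we write $\Gamma\subset\mathrm{PU}(1,d)$ for its holonomy group. The holomorphic sectional curvature is normalised to be $-1$.

The algebraic leaves were identified in \cite{GP2}. They are indexed by positive integers $m=(m_1,\dots,m_d)$ and a \emph{real} number $s$ such that $\mu_i=sm_i$. Put $N=\gcd(m_i)$, with $N\geq2$ if $d=1$. The leaf $\F(m,s)$ consists of the marked elliptic curves on which $\sum(m_i/N)(p_i-p_0)$ has order exactly $N$. The group $\im(\rho)$ is generated by $\e(s)$, where $\e(x)=e^{2\pi ix}$.

The main theorem of Ghazouani and Pirio \cite{GP1} concerns the leaves with $\im(\rho)$ finite, that is, the $\F(m,s)$ with $s\in\Q$. It says that the completion is a cone-manifold of finite volume, and it describes the strata by surgeries. Our first result finds the exact range of the first assertion and computes the volume.

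\begin{thmA}
\begin{enumerate}
\item For every algebraic leaf $\F(m,s)$, the metric completion is a complex hyperbolic cone-manifold, and
\[
\operatorname{Vol}\F(m,s)=\frac{(4\pi)^d}{24}\cdot\frac{\alpha(1-\alpha)\,\mu_1\cdots\mu_d}{s^2}\prod_{p\mid N}\big(1-p^{-2}\big),
\]
the product being over primes. For $d=1$ and $N=2$ the right side must be doubled.
\item Every other leaf has infinite volume.
\end{enumerate}
\end{thmA}

We do not extend the description of the strata to irrational $s$, and we do not use it.

It is also proved in \cite{GP1} that $\Gamma$ is an arithmetic lattice when $\Z[\im(\rho)]$ is discrete in $\C$. That paper asks for all the leaves giving lattices, and \cite{GP2} asks whether new non-arithmetic lattices occur. The next two theorems answer these questions.

\begin{thmB}
For a leaf of dimension $d\ge2$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is discrete;
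\item $\Gamma$ is an arithmetic lattice;
\item $\F=\F(m,s)$ with $s\in\{\frac13,\frac14,\frac16\}$.
\end{enumerate}
\end{thmB}

Since $s\sum m_i<1$, there are seventeen such leaves up to reordering: one for $s=\frac13$, three for $s=\frac14$ and thirteen for $s=\frac16$. Sixteen appear in \cite[Table 1]{GP1}. The remaining one is $m=(1,1,3)$, $s=\frac16$.

\begin{thmC}
Let $d=1$. The holonomy of a non-algebraic leaf is cyclic. The holonomy of $\F(N,s)$ is discrete, and is then a lattice, exactly in the following cases:
\begin{enumerate}
\item $1/s$ is an integer divisible by each of $1,2,\dots,N-1$;
\item $N=4$ and $1/s\in3\Z$;
\item $N=5$ and $s=\frac16$.
\end{enumerate}
The completion is an orbifold in cases {\rm(1)} and {\rm(2)}, and is not one in case {\rm(3)}.
\end{thmC}

\subsection{Organisation of the paper}
\textbf{Section \ref{leaves}} describes the leaves and their periods. Theorem A is proved in \textbf{Section \ref{completion}} (completion) and \textbf{Section \ref{volume}} (volume). \textbf{Sections \ref{high}} and \textbf{\ref{low}} prove Theorems B and C, independently of Theorem A. \textbf{Appendix \ref{energy}} recalls the Monge--Amp\`ere energy, and \textbf{Appendix \ref{cones}} gives a criterion for a completion to be a cone-manifold.

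\subsection{Notes and references}
For $d=1$, the cone structure for all $s$, the cone angles and the areas of some algebraic leaves are in \cite{GP2}. The sufficiency in Theorems B and C is due to \cite{GP1,GP2}; what is new is the necessity. For $N\le4$, Theorem C concerns triangle groups and also follows from Knapp's classification \cite{Kn}. Yu and Zhong \cite{YZ} have recently found the commensurability classes of the sixteen tabulated lattices, and they record that no general discreteness criterion was known.

The assertion in \cite[\S8]{GP1} that the volume is infinite when $\im(\rho)$ is infinite must be restricted to non-algebraic leaves. Volumes of the whole spaces $\mathscr M_{g,n}$ for Veech's measure are studied by Sauvaget \cite{Sa}.

Our use of Delaunay triangulations follows \cite{MS,Th,GP1}. Testing discreteness on boundary strata is Mostow's idea \cite{Mo}, proposed for tori in \cite[\S11]{GP1}. The expression of an energy by a Legendre transform comes from toric geometry; see \cite{BPS}.

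\section{\bf LEAVES AND PERIODS}\label{leaves}

\subsection{Explicit description}
We recall the following from \cite[\S1.2]{GP2}. Represent a marked torus by $(\tau,z)\in\HH\times\C^d$, with $z_0=0,z_1,\dots,z_d$ distinct modulo $\Z+\tau\Z$. Then $\mathscr M_{1,d+1}$ is the quotient by $G=\mathrm{SL}_2(\Z)\ltimes(\Z^2)^d$. Write $t=\im\tau$ and $z_i=x_i+y_i\tau$ with $x_i,y_i$ real. The leaves are the quotients of the sets
\[
\mathcal F_a=\Big\{(\tau,z):\ \sum\mu_iz_i=a_1+a_2\tau\Big\},\qquad a\in\R^2,
\]
by their stabilisers $G_a$. The flat metric is proportional to $|T\,du|^2$, where
\[
T(u)=\e(a_2u)\prod_{i=0}^d\vartheta(u-z_i)^{\alpha_i},\qquad\alpha_0=\alpha,\quad\alpha_i=-\mu_i,
\]
and $\vartheta$ is Jacobi's odd theta function.

The group $G$ acts on $a$ through $\mathrm{SL}_2(\Z)$ and the translations by $\Lambda_0^2$, where $\Lambda_0=\sum\Z\mu_i$. The leaf is algebraic exactly when $\Lambda=\Lambda_0+\Z a_1+\Z a_2$ is cyclic. If $\Lambda=s\Z$, we can take $a=(s,0)$, so that $\F(m,s)$ has equation $\sum m_iz_i=1$. In this case $G_a$ is an extension of $\Gamma_1(N)$ by $L^2$, where $L=\{v\in\Z^d:\sum m_iv_i=0\}$.

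A \textbf{period} is an integral of a branch of $T\,du$ along an arc between marked points. Locally on a leaf, the periods span a space $\mathcal P$ of holomorphic functions of dimension $d+1$. The area $A=\int|T|^2$ is a Hermitian form of signature $(1,d)$ on $\mathcal P^*$, and evaluation of periods is the developing map \cite{Ve,GP2}. The K\"ahler form is $4\pi\,dd^c(-\log A)$, where $dd^c=\frac i{2\pi}\partial\bar\partial$.

\subsection{Three computations}

\begin{lemma}\label{collision}
Let $d\ge2$. A small loop around a collision of $p_i$ and $p_j$ alone multiplies the period $F'$ of the short arc joining them by $\e(\alpha_i+\alpha_j)\ne1$. It changes every period by a multiple of $F'$. Thus its holonomy is a complex reflection.
\end{lemma}
\begin{proof}
If $\varepsilon$ is the small difference between the two points, then $F'$ is $\varepsilon^{1+\alpha_i+\alpha_j}$ times a holomorphic unit. The loop modifies arcs only inside a disc containing these two marked points and no other.
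\end{proof}

\begin{lemma}\label{real}
Let $\tau=it$ and let all the $z_i$ be real. Define $T$ on the strip $0<\im u<t$ using the branch of $\log\vartheta$ that is real on $(0,1)$. Then $T$ is $1$-periodic, and $F=\int_{\tau/2}^{\tau/2+1}T\,du$ is non-zero, with argument $-\pi\sum\mu_iz_i$. On the real axis, $\arg\vartheta(u)=-\pi\lfloor u\rfloor$.
\end{lemma}
\begin{proof}
The last assertion follows by passing above the simple zeros of $\vartheta$. For real $u$ we have $\arg\vartheta(u+\tau/2)=\pi/2-\pi u$. Now use $a_2=0$ and $\sum\alpha_i=0$.
\end{proof}

\begin{lemma}\label{horizontal}
Fix the $x_i$ and $y_i$, with $0,y_1,\dots,y_d$ distinct modulo $1$. Let $t\to\infty$, and put $F_j=\int_{z_j}^{z_j+1}T\,du$.
\begin{enumerate}
\item If the $\mu_i$ are rational and $a_2$ is not, then $F_j\ne0$ for large $t$.
\item If $d=1$ and $0<y_1<1$, then $F_0/F_1\sim C\,\e\big(\alpha y_1(1-y_1)\tau\big)$ with $C\ne0$.
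\end{enumerate}
\end{lemma}
\begin{proof}
By the product formula for $\vartheta$, the function $T(z_j+\xi)$, for $0<\xi<1$, is uniformly asymptotic to $C_j(\tau)\,\e(b_j\xi)(2\sin\pi\xi)^{\alpha_j}$ for some real $b_j$. We use Cauchy's integral
\[
\int_0^1\e(b\xi)(2\sin\pi\xi)^\nu\,d\xi=\frac{e^{i\pi b}\,\Gamma(1+\nu)}{\Gamma(1+\frac\nu2+b)\,\Gamma(1+\frac\nu2-b)}\qquad(\nu>-1).
\]
In case (1), $b_j\in a_2+\Q$, so it does not vanish. In case (2), $b_0=b_1=\alpha(y_1-\frac12)$, so it does not vanish either, and $C_0/C_1$ is a constant times $\e(\alpha(1-y_1)z_1)$.
\end{proof}

\section{\bf THE METRIC COMPLETION}\label{completion}

Let $\F=\F(m,s)$. We prove that its completion is a cone-manifold by checking the hypotheses of Proposition \ref{criterion}. In this section surfaces have area one.

Recall from \cite[\S4]{MS} that a flat surface has a canonical Delaunay decomposition into inscribed polygons, whose vertices are the cone points. Each circumradius is the distance from some point of the surface to the set of cone points. A small deformation can only refine the decomposition. Adding diagonals gives the Delaunay triangulations.

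\begin{lemma}
The Delaunay triangulations define a finite atlas of $\F$.
\end{lemma}
\begin{proof}
There are finitely many combinatorial triangulations of a torus with $d+1$ vertices, each with $2d+2$ triangles. Given one of them and the linear holonomy on it, the edge vectors, subject to the closing relations of the triangles, form a linear chart \cite[\S4]{GP1}.

Only finitely many holonomies occur. Indeed, the homology of the punctured torus is generated by simple cycles of the dual graph. Draw such a cycle through the midpoints of the edges. Its total turning is at most $(2d+2)\pi$ in absolute value. This turning is the variation of $\arg T$, which lies in $2\pi\Lambda=2\pi s\Z$, plus the variation of $\arg du$, which is $0$ or $\pm2\pi$. So the variation of $\arg T$ takes finitely many values.

In each chart, the triangulation is non-degenerate and Delaunay on a semialgebraic subset of $\CH^d$. The surfaces belonging to $\F$ form a union of components of this subset, which we take as a cell $C$. A change of charts consists of a bounded number of flips inside Delaunay polygons and a relabelling, so there are finitely many.
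\end{proof}

Let $\mathcal L_C$ be the set of edge vectors, regarded as linear forms. Let $\sigma$ be the length of the shortest Delaunay edge.

\begin{lemma}
Conditions {\rm(a)} and {\rm(b)} of Proposition \ref{criterion} hold.
\end{lemma}
\begin{proof}
Let $\lambda$ be the least $\ell$ such that the periods of the Delaunay edges of length at most $\ell$ span $\mathcal P$. A diagonal of an inscribed polygon is a sum of strictly shorter sides. Hence $\sigma$ and $\lambda$ can be computed, near a given surface, from any one of its Delaunay triangulations. In particular $\sigma=\min_{F\in\mathcal L_C}|F|$ near each point of $C$.

Along a unit speed geodesic $\cosh(r/2)v+\sinh(r/2)v'$, the derivative of $|F|$ at $r=0$ is at most $|F(v')|/2$. Moreover $|F(v')|^2\le|F(v)|^2+|A^*(F)|$, where $A^*$ is the dual form. As there are finitely many edge forms, $\log(1+\lambda)$ is Lipschitz on $\F$. On a bounded subset of $\F$, some basis of edge forms is therefore bounded while $A=1$. This gives (a).

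The circumradii are at most the length of the longest edge, so they stay bounded as we approach a point $c\in\overline C$. If no edge vanishes at $c$, the limit triangles are then non-degenerate, and $c\in C$. This gives (b).
\end{proof}

\begin{lemma}
Condition {\rm(c)} of Proposition \ref{criterion} holds.
\end{lemma}
\begin{proof}
Let $c\in\overline C$. As the circumradii stay bounded, each limit triangle is non-degenerate, or a segment with one zero edge, or a point.

Group the non-zero edges into classes by joining those that belong to a common triangle. Each class can be multiplied by its own complex scalar without violating the closing relations. The area is non-negative on the resulting subspace. As the signature is $(1,d)$, there is only one class. Consequently the edge lengths determine $c$.

Discard the triangles reduced to points, and identify the two non-zero sides of each triangle reduced to a segment. We obtain a triangulated flat surface. Merging adjacent triangles with the same circumcircle decomposes it into inscribed polygons.

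Now consider the limit of a flip in an inscribed quadrilateral. If the quadrilateral loses a side, this triangulated surface is unchanged. Otherwise it undergoes a flip inside one of its polygons. So the polygons are the same for all points equivalent to $c$. The non-zero edge lengths of these points are among the finitely many sides and diagonals of the polygons. Hence the equivalence class is finite.
\end{proof}

\section{\bf THE VOLUME}\label{volume}

\subsection{The K\"ahler potential}
Put $Q(y)=\sum\mu_iy_i^2$ and $\beta(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. Let
\[
g(u)=\log|\vartheta(u)/\eta(\tau)|-\pi(\im u)^2/t
\]
be the Green function of the torus, $\eta$ being Dedekind's function. One checks that $\sum\alpha_ig(u-z_i)=\log|T(u)|+\pi tQ(y)$. Therefore
\begin{equation}\label{potential}
-\log A=-\log t+2\pi tQ(y)+\psi,\qquad\psi=-\log\int\exp\Big(2\sum\alpha_ig(u-z_i)\Big)d\nu(u),
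\end{equation}
where $\nu$ is the Haar probability measure. The function $\psi$ is $G$-invariant. Define
\[
h_y(v)=\alpha\beta(v)-\sum\mu_i\beta(y_i-v),\qquad H(y)=\max_{0\le v\le1}h_y(v).
\]

\begin{lemma}\label{tropical}
The function $\psi$ is continuous on all of $\HH\times\C^d$. As $t\to\infty$, we have $\psi=-2\pi tH(y)+O(\log t)$, uniformly in $z$.
\end{lemma}
\begin{proof}
Let $\delta(u)=\min(1,\operatorname{dist}(u,\Z+\tau\Z))$ and $v=\im u/t$. For $t\geq1$, the product formula gives $g(u)=\pi t(\beta(v)-\frac16)+\log\delta(u)+O(1)$. So the integrand in \eqref{potential} is comparable to
\[
e^{2\pi th_y(v)}\,\delta(u)^{2\alpha}\prod\delta(u-z_i)^{-2\mu_i}.
\]
The last product is at most $\sum(\mu_i/\alpha)\,\delta(u-z_i)^{-2\alpha}$. As $\alpha<1$, this is bounded in $L^p(\nu)$ for some $p>1$. Continuity and the upper bound on the integral follow. For the lower bound, integrate over the strip where $v$ is within $1/t$ of a maximum of the $1$-Lipschitz function $h_y/2$.
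\end{proof}

\begin{lemma}\label{legendre}
Let $\Pi=\{y\in\R^d:\sum\mu_iy_i=b\}$. The function $Q-H$ is convex on $\Pi$, and for $\zeta\in\Pi$,
\[
\min_{y\in\Pi}\big(Q(y-\zeta)-H(y)\big)=-\sum\mu_i\beta(\zeta_i).
\]
\end{lemma}
\begin{proof}
The function $\ell(w)=w^2+\beta(w)$ is the piecewise linear interpolation of $w^2$ at the integers. It is convex, and $\ell(w)\ge|w|$. For $y\in\Pi$ and $0\le v\le1$,
\[
Q(y)-h_y(v)=\sum\mu_i\ell(y_i-v)+(2b-\alpha)v .
\]
This is jointly convex in $(y,v)$, so its minimum over $v$ is convex.

Translating $y$, $\zeta$ and $\Pi$ by an integer vector, we may assume $\zeta\in[0,1)^d$. Put $w_i=y_i-v$. Using $\alpha v=\sum\mu_i(\zeta_i-w_i)$, we get
\[
Q(y-\zeta)-h_y(v)=\sum\mu_i\big(\ell(w_i)-(2\zeta_i-1)w_i\big)-\sum\mu_i\beta(\zeta_i).
\]
The first sum is non-negative. It vanishes for $w=0$, which corresponds to $v=b/\alpha\in[0,1)$.
\end{proof}

\subsection{Algebraic leaves}
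Let $\F=\F(m,s)$, and let $G'\subset G_a$ be the preimage of $\Gamma(3N)$. Let $\mathcal X$ be the quotient by $G'$ of the whole hyperplane $\sum m_iz_i=1$, collisions included. It is a smooth family $\pi:\mathcal X\to B=\HH/\Gamma(3N)$ of compact tori of dimension $d-1$. Let $n_0$ be the degree of $B$ over $\HH/\mathrm{SL}_2(\Z)$. It is also the sum of the widths of the cusps of $B$.

By \eqref{potential}, the form $\omega=dd^c(-\log A)$ equals $\omega_0+dd^c\psi$, where
\[
\omega_0=dd^c(-\log t)+\sum\mu_i\,dx_i\wedge dy_i
\]
is a K\"ahler form on $\mathcal X$. Since $\psi$ is continuous, $\omega$ extends across the collisions as a positive current, and $\omega^d$ gives them no mass \cite{BT}.

With $k=m/N$, the determinant of $Q$ on $L$ is $\prod\mu_i\cdot\sum k_i^2/\mu_i$. Hence
\[
\V:=d\int_{\rm fibre}\omega_0^{d-1}=d!\,\frac{\alpha\,\mu_1\cdots\mu_d}{(Ns)^2}.
\]
On $\mathcal X$ the form $\sum\mu_i\,dx_i\wedge dy_i$ has real rank $2d-2$. So $\pi_*\omega_0^d=\V\,dd^c(-\log t)$, which has mass $n_0\V/12$.

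Let $\E$ be the fibrewise energy of $\psi$, as in Appendix \ref{energy}. Move a cusp of $B$ to $\infty$. The leaf becomes some $\mathcal F_{a'}$, and $y$ ranges over $\Pi/L$, with $b=a_2'$. Lemmas \ref{tropical} and \ref{legendre} and Proposition \ref{MA}(2),(3) give
\[
\E=-2\pi t\,\V\kappa+O(\log t),\qquad\kappa=\int_{\Pi/L}\sum\mu_i\beta(\zeta_i)\,d\zeta .
\]

If $d\ge2$, each $\zeta_i$ is uniformly distributed modulo $1$, so $\kappa=\alpha/6$. If $d=1$, then $\kappa=\alpha\beta(y_1)$, and the cusps run evenly over the points $z_1$ of order $N$. For every $j\geq1$, the sum of $\beta(y_1)-\frac16$ over all $j$-torsion points is $-\frac16$. By M\"obius inversion, the mean of $\kappa$ over the cusps is again $\alpha/6$.

Let $\overline\E(t)$ be the mean of $\E$ on a horocycle. By Proposition \ref{MA}(1), $\overline\E-\V\log t$ is convex, so its slope tends to $-2\pi\V\kappa$. By Stokes' formula, a cusp of width $w$ contributes $\frac w{4\pi}$ times this limit to the mass of $dd^c\E$. Thus
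\[
\int_{\mathcal X}\omega^d=\frac{n_0\V}{12}-\frac{n_0\V\alpha}{12}.
\]
Finally, $[G_a:G']=2n_0/J$, where $J=[\mathrm{SL}_2(\Z):\Gamma_1(N)]=N^2\prod_{p\mid N}(1-p^{-2})$. The action of $G_a$ is effective, except that it has a kernel of order two when $d=1$ and $N=2$. Outside that case,
\[
\operatorname{Vol}\F=\frac{(4\pi)^d}{d!}\cdot\frac{J\,\V\,(1-\alpha)}{24},
\]
and in that case the volume is twice this. This completes the proof of Theorem A(1).

\subsection{Other leaves}
Suppose that $\Lambda$ is not cyclic. If $\Lambda_0$ is not cyclic, the orbit $Ga$ is dense in $\R^2$. Otherwise one coordinate of $a$, say $a_2$, lies outside $\Q\Lambda_0$. The points $(a_1+ja_2,a_2)$, $j\in\Z$, are then dense in a circle modulo $\Lambda_0^2$.

In both cases $Ga$ accumulates at a point $a'$ with $\mathcal F_{a'}\ne\emptyset$. Take a small ball centred on $\mathcal F_{a'}$. It maps to $\mathscr M_{1,d+1}$ with bounded degree, and it contains infinitely many disjoint plaques lying over $\F$. The metric depends continuously on $a$, so infinitely many of them have volume bounded below. This proves Theorem A(2).

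\section{\bf HOLONOMY IN DIMENSION AT LEAST TWO}\label{high}

In Theorem B, the implication (3)$\Rightarrow$(2) is the Corollary in the introduction of \cite{GP1}, and (2)$\Rightarrow$(1) is trivial. We assume that $\Gamma$ is discrete and prove (3).

\subsection{Reduction to $d=2$}

\begin{lemma}
Let $d\ge3$. Replace $\mu_{d-1},\mu_d$ by their sum, keeping the same $a$. The new leaf has discrete holonomy.
\end{lemma}
\begin{proof}
The new set $\mathcal F_a'$ is an open part of the divisor $z_{d-1}=z_d$, and its stabiliser embeds in $G_a$. The periods extend continuously to it. In the notation of Lemma \ref{collision}, they give its developing map, with values in the subball $F'=0$.

A loop in the new leaf can be pushed slightly off the divisor. The holonomy of the pushed loop preserves the subball, and acts on it by the holonomy of the original loop. The pointwise stabiliser of a subball is compact, so the restricted group is discrete.
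\end{proof}

We may thus merge all the weights but one, say $\mu_i$. This replaces $\Lambda$ by $\langle\mu_i,\alpha,a_1,a_2\rangle$. If $\Lambda=s\Z$ and $a=(s,0)$, the group is unchanged. If $\Lambda$ is not cyclic, the new group is not cyclic for some $i$. So we assume from now on that $d=2$.

\subsection{Non-algebraic leaves}
Suppose that $\Lambda$ is not cyclic. We can then choose $a$ in its orbit with $a\notin\mu_2\Z^2$. The hyperplane defining $\mathcal F_a$ has a point where $z_1=0$ and $z_2$ is not a lattice point. By Lemma \ref{collision}, $\Gamma$ contains a complex reflection with multiplier $\e(\mu_2)$. Hence $\mu_2\in\Q$, and likewise $\mu_1\in\Q$. After acting by $\mathrm{SL}_2(\Z)$, we may assume $a_2\notin\Q$.

Choose a non-zero $v\in\Z^2$ with $\mu_1v_1+\mu_2v_2=0$, and put $v_0=0$. The three $v_j$ are distinct. Take a point of $\mathcal F_a$ as in Lemma \ref{horizontal}(1). The path $z+\lambda v$, $0\le\lambda\le1$, is a loop in $\F$.

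Since $\vartheta(u+1)=-\vartheta(u)$, this loop multiplies the non-zero period $F_j$ by $\e(a_2v_j)$ times a root of unity. These three eigenvalues have modulus one, and their ratios have infinite order. So the holonomy of the loop generates an infinite, relatively compact group. This contradicts discreteness.

\subsection{Algebraic leaves}
Let $\F=\F(m,s)$ with $m_1\le m_2$, and put $M=m_1+m_2$. We shall find a plane crystallographic group at a cusp.

\begin{lemma}\label{crystal}
Let $\Delta$ be a discrete group of direct isometries of $\C$. Suppose it contains non-trivial rotations about $0$ and about $\xi\ne0$, and that some multiplier in $\Delta$ is not real. Then there is an imaginary quadratic field $K$ containing all the multipliers, and such that all centres of non-trivial rotations lie in $K\xi$.
\end{lemma}
\begin{proof}
The commutator of rotations about $0$ and $\xi'$, with multipliers $\lambda$ and $\lambda'$, is the translation by $\pm(1-\lambda)(1-\lambda')\xi'$. So the translation subgroup is non-zero. It is discrete and stable under a non-real multiplier, hence it is a lattice. Its rational span is a line over an imaginary quadratic field $K$, which contains every multiplier. The commutator formula gives the last claim.
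\end{proof}

Fix $\tau=it$, and use $x=z_1$ as a coordinate on the line $m_1z_1+m_2z_2=1$. Take a base point $x\in(0,1/M)$, so that $0<z_1<z_2<1$. Let $W\subset\mathcal P$ be spanned by the periods of the three real segments. It contains the period $F$ of Lemma \ref{real}, and $\mathcal P$ is spanned by $W$ and the period of $[0,\tau]$.

The loop $\tau\mapsto\tau+1$ fixes $W$, and adds a non-zero multiple of $F$ to the period of $[0,\tau]$. So $\dim W=2$, and the holonomy of this loop is a transvection $v\mapsto v+F(v)\epsilon$ of $\mathcal P^*$, where $\epsilon$ spans the annihilator of $W$. As it is unitary, $\epsilon$ is isotropic and $\ker F=\epsilon^\perp$. In other words, it is a vertical Heisenberg translation.

The stabiliser of $[\epsilon]$ in $\Gamma$ therefore acts by affine maps on
\[
\xi=\frac1F\int_0^{z_1}T\,du .
\]
Its image $\Delta$ is a discrete group of isometries. Indeed, a loxodromic element of the stabiliser would conjugate the vertical translation to arbitrarily small ones. So the stabiliser lies in $\mathrm{Heis}\rtimes\mathrm U(1)$. The kernel of the action of this group on $\xi$ is the line of vertical translations, in which $\Gamma$ is cocompact.

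Loops in the $x$-line near the real axis preserve $F$, so they give elements of $\Delta$.

At $x_+=1/M$ the points $p_1$ and $p_2$ collide. By Lemma \ref{collision}, $\Delta$ contains a rotation with multiplier $\e(\alpha)^{\pm1}$ about the limit $\xi_+$ of $\xi$. There, Lemma \ref{real} gives
\[
e^{-i\pi s}|F|=e^{-i\pi\alpha}l+l',
\]
where $l$ and $l'$ are the lengths of $[0,x_+]$ and $[x_+,1]$. Taking imaginary parts, we find
\[
\xi_+=e^{i\pi(s-\alpha)}\,\frac{\sin\pi s}{\sin\pi\alpha}\ne0 .
\]

\smallskip\noindent\textbf{The case $m_2\ge2$.}
Let $x$ decrease from $x_+$ to $x_-=(1-m_2)/M$, where $z_2=z_1+1$. The only collision on the way is that of $p_1$ with $p_0$ at $x=0$, which we avoid by a half-circle. We obtain a rotation about $0$ with multiplier $\e(\mu_2)^{\pm1}$, and a rotation about the limit $\xi_-$ with multiplier $\e(\alpha)^{\pm1}$.

Since $0<\mu_2<\alpha<1$, one of these multipliers is not real. By Lemma \ref{crystal}, the numbers $\e(\mu_1)$, $\e(\mu_2)$ and $\xi_-/\xi_+$ lie in an imaginary quadratic field $K$.

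At $x_-$, Lemma \ref{real} gives $e^{-i\pi s}|F|=e^{i\pi\mu_1}l+e^{-i\pi\mu_2}l'$, where now $l$ and $l'$ are the lengths of $[x_-,0]$ and $[0,x_-+1]$. Hence $l/|F|=\sin\pi(\mu_2-s)/\sin\pi\alpha$. The continued branch of $T$ on $[x_-,0]$ differs from that of Lemma \ref{real} by powers of $\e(\mu_1)$ and $\e(\mu_2)$. So, up to a factor in $K^*$, the ratio $\xi_-/\xi_+$ equals
\[
e^{i\pi\mu_2}\,\frac{\sin\pi(\mu_2-s)}{\sin\pi s}=\frac{\e(\mu_2)-1}{\e(s)-1}-1 .
\]
It follows that $\e(s)\in K$.

\smallskip\noindent\textbf{The case $m=(1,1)$.}
The symmetry $u\mapsto-u$ gives elements of $G_a$ acting by $x\mapsto-x$ and $x\mapsto1-x$. They preserve the circle $\im u=t/2$, hence the line $\C F$. So half-loops about $x=0$ and $x=\frac12$ give elements of $\Delta$.

Near $x=0$, the function $\xi$ is $x$ times a holomorphic unit. The first element is thus the half-turn about $0$. The square of the second is the rotation about $\xi_+$ found above, so its multiplier is $\pm\e(s)^{\pm1}$. This is not real, and Lemma \ref{crystal} again gives $\e(s)\in K$.

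\smallskip
In both cases $\e(s)$ is a root of unity, because rotations in $\Delta$ have finite order. Its order therefore divides $4$ or $6$. As $0<s<\frac12$, we get $s\in\{\frac13,\frac14,\frac16\}$. Theorem B is proved.

\section{\bf HOLONOMY IN DIMENSION ONE}\label{low}

For $d=1$ we have $\mathcal F_a\simeq\HH$. If the leaf is not algebraic, $G_a$ is the stabiliser in $\mathrm{SL}_2(\Z)$ of a non-torsion point of $\R^2/\Z^2$. All its elements are unipotent, so it is cyclic. From now on $\F=\F(N,s)=Y_1(N)$, and $\alpha=Ns$.

\subsection{Cone points and cusps}
Move a point of $X_1(N)\setminus Y_1(N)$ to $\tau=\infty$. Then $y_1\equiv c/N$ with $0\le c<N$, and every $c$ occurs. If $c\ne0$, the point is a cone point of angle
\begin{equation}\label{angle}
2\pi s\operatorname{lcm}(c,N-c),
\end{equation}
except for $N=4$ and $c=2$, where the angle is $2\pi s$. This is proved in \cite{GP2}; see also \cite[\S\S10.5--10.6]{GP1}. It can be read off from Lemma \ref{horizontal}(2): the local holonomy multiplies $F_0/F_1$ by a constant, and the width is $N/\gcd(c,N)$, or $1$ in the exceptional case.

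Thus all the angles are of the form $2\pi/r$, with $r$ an integer, exactly in cases (1) and (2) of Theorem C. The completion is then an orbifold, and $\Gamma$ is a lattice by Poincar\'e's theorem. In case (3), $\Gamma$ is a lattice by the Corollary of \cite{GP1}. It remains to prove that there are no other cases.

The points with $y_1\equiv0$ are those where $z_1=\pm c/N$, for $1\le c\le N/2$ prime to $N$. We denote them by $\infty_c$, and their number by $h$. For $N\geq3$ we have $h=\varphi(N)/2$, with $\varphi$ Euler's function. Put
\[
S_c=\frac{\sin(\pi sc)\,\sin(\pi s(N-c))}{\sin\pi\alpha}=\frac{\cos(\pi s(N-2c))-\cos\pi\alpha}{2\sin\pi\alpha}.
\]
This is strictly increasing in $c\le N/2$.

\begin{lemma}\label{horodisc}
There is a $1$-periodic local isometry $\iota_c:\{w\in\HH:\im w>S_c\}\to Y_1(N)$. Modulo $\Z$, it parametrises a neighbourhood of $\infty_c$ for large $\im w$. As $w\to iS_c$, it tends to a cone point $v_c$ of angle $2\pi s\,c(N-c)$.
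\end{lemma}
\begin{proof}
We use the cylinder surgery of \cite[\S6.5]{GP1}. Take the triangle with base $1$ and base angles $\pi sc$ and $\pi s(N-c)$. Double it along its other two sides. This gives a disc of area $S_c$, with one cone point of angle $2\pi(1-\alpha)$, bounded by two unit segments. Glue these to the horizontal sides of the parallelogram spanned by $1$ and $w-iS_c$, and glue the two other sides together.

We obtain tori with constant holonomy and area $\im w$. Since $w$ is a ratio of elements of $\mathcal P$, this is a local isometry to a leaf. The shift $w\mapsto w+1$ is the Dehn twist in the cylinder.

For imaginary $w$, the torus has a reflection with two fixed circles, one of them through $p_0$ and $p_1$. So $\tau=it$ and $z_1\in(0,1)$. By Lemma \ref{real}, the base angles are $\pi\alpha z_1$ and $\pi\alpha(1-z_1)$. Hence $z_1\equiv\pm c/N$, and the leaf is $\F(N,s)$.

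Along this ray, $t$ is a locally injective, hence monotone, function of $\im w$, and it tends to $\infty$ with $\im w$. As $w\to iS_c$ an essential loop collapses, so $t\to0$. Applying $\tau\mapsto-1/\tau$, we see that the limit is a point with $y_1\equiv\pm c/N$. Now use \eqref{angle}. Other directions of approach give the same limit, since $\iota_c$ is $1$-Lipschitz.
\end{proof}

\subsection{The branched covering}
Assume that $\Gamma$ is discrete. Then $s\in\Q$ by \eqref{angle}. The developing map induces a holomorphic map $f:Y_1(N)\to\HH/\Gamma$. It extends to the cone points, and it sends the $\infty_c$ to cusps.

Since $X_1(N)$ is compact, $\Gamma$ is a lattice, and $f$ is a branched covering of some finite degree $D$. At a point of angle $2\pi\theta$, lying over an orbifold point of order $r\ge1$, its local degree is $r\theta$. If $D=1$, all angles are of the form $2\pi/r$, and we are in case (1) or (2). We assume $D\ge2$.

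\begin{lemma}\label{unramified}
The map $f$ is unramified at each $\infty_c$. In particular $D\le h$.
\end{lemma}
\begin{proof}
Let $R=\Z[\e(s)]$. The bottom side and the slanted side of the parallelogram are loops at $p_0$, which cut the torus into a disc containing $p_1$. So their periods form a basis of the $R$-module generated by the periods of all loops at $p_0$ avoiding $p_1$. The monodromy preserves this module up to a common scalar. Hence $\Gamma$ acts on $w-iS_c$ through matrices in $\mathrm{GL}_2(R)$.

The stabiliser of $\infty$ in $\Gamma$ is generated by $w\mapsto w+1/j$, for some integer $j\geq1$. This element is represented by $\lambda\left(\begin{smallmatrix}1&1/j\\0&1\end{smallmatrix}\right)$ with $\lambda\in R^*$. So $1/j\in R$. As $R$ consists of algebraic integers, $j=1$.
\end{proof}

It follows that $\varphi(N)\ge4$, so $Y_1(N)$ has no orbifold points. Let $c_1>c_2$ be the two largest integers below $N/2$ that are prime to $N$. Put $P_i=c_i(N-c_i)$.

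\begin{lemma}\label{degree}
The local degree of $f$ is $1$ at $v_{c_1}$, and at most $2$ at $v_{c_2}$. The order $r$ of the orbifold point $f(v_{c_1})$ is less than $h$.
\end{lemma}
\begin{proof}
Fix $c$, and let $I$ be the set of the $D$ indices $c'$ with $f(\infty_{c'})=f(\infty_c)$. Normalise the quotient map $q:\HH\to\HH/\Gamma$ so that $f\iota_c(w)=q(w)$. By Lemma \ref{unramified}, for $c'\in I$ there is a \emph{real} number $b_{c'}$ such that $f\iota_{c'}(w-b_{c'})=q(w)$.

Consider the points $\iota_{c'}(w-b_{c'})$ for $c'\in I$ with $c'<c$. They are distinct for large $\im w$, hence for generic $w$. Since $S_{c'}<S_c$, they converge to points of $Y_1(N)$ as $w\to iS_c$. So these preimages of $q(w)$ stay away from $v_c$. The local degree at $v_c$ is therefore at most $\#\{c'\in I:c'\ge c\}$. This proves the first sentence.

For $c=c_1$, we have also found a point of $Y_1(N)$ over $f(v_{c_1})$, because $D\geq2$. Its local degree is $r$. So $r+1\le D\le h$.
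\end{proof}

Lemma \ref{degree} gives $rsP_1=1$, and $r'sP_2\in\{1,2\}$ for some integer $r'$. So $P_2$ divides $2rP_1$. The next lemma then forces $N=5$ and $s=1/P_1=\frac16$, which finishes the proof of Theorem C.

\begin{lemma}
If $\varphi(N)\geq4$ and $P_2\mid2rP_1$ with $1\le r<\varphi(N)/2$, then $N=5$ and $r=1$.
\end{lemma}
\begin{proof}
Put $j_i=N-2c_i$, so that $4P_i=N^2-j_i^2$. Since $P_2$ divides $2r(P_1-P_2)$,
\begin{equation}\label{ineq}
N^2-j_2^2\le(\varphi(N)-2)(j_2^2-j_1^2),\qquad\text{and so}\quad N^2/\varphi(N)<j_2^2 .
\end{equation}
If $N\equiv2\pmod4$, then $(j_1,j_2)=(4,8)$ and $\varphi(N)\le N/2-1$. The first inequality gives $N\le20$.

Otherwise, let $p$ be the least odd prime not dividing $N$. Then $j_2=p$ if $N$ is odd, and $j_2=2p$ if $4\mid N$. The product $q$ of the odd primes below $p$ divides $N$, so \eqref{ineq} gives $q^2/\varphi(q)<p^2$. This fails for $p=11$, and for all larger $p$ by Bertrand's postulate. For $p=3,5,7$, the second inequality in \eqref{ineq} leaves $N=5,7,9,15$ and $N=8,12,16,24$.

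Now $P_2/\gcd(P_2,2P_1)$ divides $r$, and its values are as follows.
\[
\begin{array}{c|ccccccccccc}
N&5&7&8&9&10&12&14&15&16&18&24\\\hline
P_2/\gcd(P_2,2P_1)&1&5&7&7&3&11&11&11&55&65&119\\
\varphi(N)/2&2&3&2&3&2&2&3&4&4&3&4
\end{array}
\]
Only $N=5$, $r=1$ is possible.
\end{proof}

\appendix

\section{\bf The Monge--Amp\`ere energy}\label{energy}

These facts are standard; see \cite{BB,BPS}. Let $\pi:\mathcal X\to B$ be a proper holomorphic submersion onto a Riemann surface, with fibres of dimension $d-1$. Let $\omega_0$ be a K\"ahler form on $\mathcal X$, and put $\V=d\int_{\rm fibre}\omega_0^{d-1}$. For continuous $\psi$ with $\omega_\psi=\omega_0+dd^c\psi\ge0$, define
\[
\E(\psi)=\sum_{j=0}^{d-1}\int_{\rm fibre}\psi\,\omega_\psi^j\wedge\omega_0^{d-1-j}.
\]

\begin{prop}\label{MA}
\begin{enumerate}
\item We have $\pi_*\omega_\psi^d=\pi_*\omega_0^d+dd^c\E(\psi)$.
\item On each fibre, $|\E(\psi)-\E(\psi')|\le\V\sup|\psi-\psi'|$.
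\item On a fibre as in Section \ref{volume}, let $\phi$ be a continuous function of $y\in\Pi/L$ with $Q+\phi$ convex. With $d\zeta$ the invariant probability measure,
\[
\E(2\pi t\phi)=2\pi t\,\V\int_{\Pi/L}\min_{y\in\Pi}\big(\phi(y)+Q(y-\zeta)\big)\,d\zeta .
\]
\end{enumerate}
\end{prop}
\begin{proof}
By Richberg's theorem \cite{Ri}, $(1-\varepsilon)\psi$ is, locally over $B$, a uniform limit of smooth strictly $\omega_0$-plurisubharmonic functions. In (3) we smooth by convolution. The products of currents are continuous under uniform limits \cite{BT}, so it suffices to treat the smooth, strictly positive case.

For (1), push forward the identity $\omega_\psi^d-\omega_0^d=dd^c\big(\psi\sum\omega_\psi^j\wedge\omega_0^{d-1-j}\big)$. Along a path $\psi_\lambda$, integration by parts gives $\dot\E=d\int\dot\psi_\lambda\,\omega_{\psi_\lambda}^{d-1}$, which implies (2).

For (3), differentiate both sides along $\lambda\phi$, $0\le\lambda\le1$. The minimiser $y$ is related to $\zeta$ by the diffeomorphism $\zeta=y+\lambda(D^2Q)^{-1}\nabla\phi(y)$. Its Jacobian is the density of $\omega_{2\pi t\lambda\phi}^{d-1}$ with respect to $\omega_0^{d-1}$. So the two derivatives agree, and both sides vanish at $\lambda=0$.
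\end{proof}

\section{\bf A criterion for cone-manifolds}\label{cones}

Let $Y$ be $\CH^d$ or a round sphere, with a group $\mathsf G$ of direct isometries. A $(Y,\mathsf G)$-cone-manifold is defined by induction on dimension \cite{Th,McM}. In real dimension one it is a manifold. In general each point has a neighbourhood which is a cone over a compact cone-manifold, modelled on the unit tangent sphere of $Y$ and the stabiliser of a point. Complete orbifolds are cone-manifolds.

Points of $Y$ are represented by unit vectors. So a linear map $F$ to $\C$ defines a function $|F|$ on $Y$. Here ``linear'' means complex linear for $\CH^d$ and real linear for a sphere.

A \textbf{finite atlas} of a $(Y,\mathsf G)$-orbifold $X$ consists of finitely many semialgebraic \textbf{cells} $C\subset Y$, together with germs of charts $j_C$ along them. We require that the images $j_C(C)$ cover $X$, and that the changes of charts form a finite subset of $\mathsf G$. Suppose that a change of charts $g$, from $C$ to $C'$, occurs at points tending to $c\in\overline C$. We then say that $c$ and $gc\in\overline{C'}$ are \textbf{glued}.

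\begin{prop}\label{criterion}
Suppose that a connected orbifold $X$ has a finite atlas with the following properties.
\begin{enumerate}
\item[(a)] Bounded subsets of $X$ have bounded preimages in the cells.
\item[(b)] There is a function $\sigma$ on $X$, and for each cell a finite set $\mathcal L_C$ of linear maps onto $\C$, such that $\sigma=\min_{\mathcal L_C}|F|$ in the chart at each point of $C$. Moreover $C=\{c\in\overline C:\min_{\mathcal L_C}|F|(c)>0\}$.
\item[(c)] The equivalence relation generated by gluing has finite classes.
\end{enumerate}
Then the completion of $X$ is a cone-manifold. It is compact if $Y$ is a sphere.
\end{prop}
\begin{proof}
We use induction on the real dimension. On a circle none of the $F$ vanishes, so the cells and $X$ are compact.

In general, let $c\in\overline C\setminus C$, and let $c_i\in\overline{C_i}$ be the finitely many points equivalent to it. At each of them $\min|F|=0$. Choose $\varepsilon$ so small that:
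\begin{itemize}
\item the balls $B_i=B(c_i,\varepsilon)$ belonging to the same cell are disjoint;
\item a change of charts occurring in $B_i$ occurs arbitrarily close to $c_i$;
\item on $B_i$, the minimum in (b) is attained by maps vanishing at $c_i$.
\end{itemize}
Put $U=\bigcup j_{C_i}(C_i\cap B_i)$. Every preimage of a point of $U$ lies in some $B_i$, and the changes of charts send centres to centres. By (a) and (b) the maps $j_C$ are proper, so $U$ is open. The distance $r$ to the centre and the radial geodesics are well defined on $U$, and the sets $\{r\le r_0\}$, $r_0<\varepsilon$, are closed in $X$.

If $F(c_i)=0$, then along a radial geodesic $|F|$ is proportional to $\sinh(r/2)$, or to $\sin r$ on a sphere. The same is therefore true of $\sigma$. The sets $\{r\le r_0,\ \sigma\ge\delta\}$, $\delta>0$, are compact by (b). So radial geodesics extend to all $r\in(0,\varepsilon)$. Thus $U$ is the cone, without apex, over the spherical orbifold $\Sigma=\{r=\varepsilon/2\}$.

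The intersections of the $C_i$ with the spheres of radius $\varepsilon/2$ form a finite atlas of $\Sigma$. Being semialgebraic, they have finitely many components, and so does $\Sigma$. Each component of $\Sigma$ satisfies (a), (b) and (c): use the maps $F$ vanishing at $c_i$, restricted to $c_i^\perp$, which are still onto $\C$. By induction its completion is a compact cone-manifold. Hence each component of $U$ completes, near its apex, to a cone over a compact cone-manifold.

Finally, take a sequence in $X$, assumed bounded if $Y=\CH^d$. By (a), a subsequence comes from a single cell and converges in its closure. A further subsequence then converges to a point of $X$ or to one of these apices. This accounts for all the points of the completion, and gives compactness in the spherical case.
\end{proof}

\end{document}
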